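\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{microtype}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\vt}{\mathbin{\bar\otimes}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\SL}{SL}
\title[Cubulated groups with the lifting property]{Cubulated groups with the lifting property are weakly amenable}
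\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let \(G\) be a countable group acting properly on a CAT(0) cube complex,
possibly of infinite dimension. We show that if the full \(C^*\)-algebra
\(C^*(G)\) has the lifting property, then \(G\) is weakly amenable with
Cowling--Haagerup constant \(1\). The proof turns completely positive
lifts of approximate representations into Herz--Schur multipliers.
The same method shows that, in the presence of the local lifting
property, the Haagerup property passes from hyperlinear groups to their
direct limits and to their amalgams over amenable subgroups. No group of
this kind with an infinite relatively Kazhdan subgroup has the local
lifting property.
\end{abstract}

\maketitle

\section{Introduction}
Let \(A\) be a unital \(C^*\)-algebra. Following Kirchberg
\cite{Kirchberg}, \(A\) has the \emph{lifting property} (LP) when each
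unital completely positive (u.c.p.) map from \(A\) to a quotient \(B/J\)
of a unital \(C^*\)-algebra comes from a u.c.p.\ map \(A\to B\). It has
the \emph{local lifting property} (LLP) when such a lift exists on every
finite-dimensional operator system in \(A\). All groups below are
countable, and we say that \(G\) has the LP or the LLP if \(C^*(G)\) does.

The first explicit groups without the LLP were found by means of
property \((T)\) and relative property \((T)\), by Thom \cite{Thom} and
by Ioana, Spaas and Wiersma \cite{ISW}. Roydor \cite{Roydor}, Ioana
\cite{Ioana} and Ma \cite{Ma} recently added \(\F_2\times\F_2\) to the
list, and Roydor then treated all products of two nonamenable groups
\cite[Corollary~E]{RoydorDay}. These theorems identify subgroups that
cannot occur. We take up the complementary problem of finding
approximation properties that must hold. Fournier-Facio and Willett
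observe that the groups for which their main theorem gives the LP all have
the Haagerup property. They ask whether a group with the (L)LP can have
property \((T)\) relative to an infinite subgroup \cite[Question~1.9]{FFW}.

For \(\varphi:G\to\mathbb C\), let \(\|\varphi\|_{\cb}\) be the norm of
Schur multiplication by \([\varphi(g^{-1}h)]_{g,h\in G}\). This is also
the completely bounded norm of the normal map
\(m_\varphi:\lambda(g)\mapsto\varphi(g)\lambda(g)\) on the group von
Neumann algebra \(L(G)\) \cite[Appendix~D]{BO}. The
\emph{Cowling--Haagerup constant} \(\Lambda(G)\) is the infimum of the
numbers \(C\) such that \(1\) is a pointwise limit of finitely supported
functions \(\varphi\) with \(\|\varphi\|_{\cb}\le C\). The group is
\emph{weakly amenable} if \(\Lambda(G)<\infty\) \cite{CH}. It has the
\emph{Haagerup property} if \(1\) is a pointwise limit of positive
definite functions vanishing at infinity. An isometric action of \(G\) is
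called \emph{proper} if \(d(o,go)\to\infty\) as \(g\to\infty\).

\begin{maintheorem}\label{thm:main}
Let \(G\) act properly on a CAT(0) cube complex or, more generally, let
\(G\) be measurably cubulated in the sense of Section~\ref{sec:walls}.
If \(G\) has the LP, then \(\Lambda(G)=1\).
\end{maintheorem}

The complex need not be finite-dimensional or locally finite, and the
action need not be cocompact. In finite dimension the conclusion holds
without the LP, by theorems of Guentner and Higson \cite{GH} and Mizuta
\cite{Mizuta}. In infinite dimension it does not. The group
\((\Z/2)\wr\F_2\) acts properly on a CAT(0) cube complex \cite{CSV} and
is not weakly amenable \cite{OP,Ozawa12}. This example refuted one half
of Cowling's conjecture that the Haagerup property is equivalent to
\(\Lambda(G)=1\). By Theorem~\ref{thm:main}, the LP restores that half
for all cubulated groups. In terms of \(C^*\)-algebras
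\cite[Chapter~12]{BO}, a lifting property of the full algebra forces an
approximation property of the reduced one.

\begin{maincorollary}\label{cor:ccap}
If \(G\) acts properly on a CAT(0) cube complex and \(C^*(G)\) has the
LP, then \(C_r^*(G)\) has the completely contractive approximation
property.
\end{maincorollary}

The next two results require only the LLP. Recall that \(G\) is
\emph{hyperlinear} if \(L(G)\) is Connes embeddable.

\begin{maintheorem}\label{thm:limit}
Let \(G\) be the direct limit of a sequence \(G_1\to G_2\to\cdots\) of
hyperlinear groups, with arbitrary connecting homomorphisms. Suppose that
\(G\) has the LLP. Then
\[
 \Lambda(G)\le\liminf_n\Lambda(G_n),
\]
and \(G\) has the Haagerup property if every \(G_n\) has it.
\end{maintheorem}

\begin{maintheorem}\label{thm:tree}
Let \(G\) be the fundamental group of a countable graph of groups whose
edge groups are amenable and whose vertex groups are hyperlinear and have
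the Haagerup property. If \(G\) has the LLP, then \(G\) has the Haagerup
property.
\end{maintheorem}

Both statements are false without the LLP, as shown by
\((\Z/2)\wr\F_2\) and \(\Z^2\rtimes\SL_2(\Z)\); see the final remark.
The Haagerup property excludes relative property \((T)\) for infinite
subgroups. Hence the question of Fournier-Facio and Willett has a negative
answer for direct limits of hyperlinear groups with the Haagerup property
and for the groups in Theorem~\ref{thm:tree}. Unlike in \cite{ISW}, no
cohomological hypothesis is needed.

We do not settle that question in general. In particular, we do not
decide whether an infinite Kazhdan group can have the LLP. We also do not
know whether Theorem~\ref{thm:main} holds for every group with the
Haagerup property, or with the LLP in place of the LP. Our proof needs
only the LLP whenever the algebras \(M_k\) of Section~\ref{sec:colours}
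are Connes embeddable.

As in \cite{ISW,Roydor,Ioana}, we apply the lifting property to an
approximate representation in tracial von Neumann algebras. Those papers
show, by a rigidity argument, that no lift exists. Here we keep the lift
\(\Phi\) and use it to carry a completely bounded map \(T\) on the target
back to the group, through the function
\[
 g\longmapsto\tau\bigl(\Phi(g)^*T(\Phi(g))\bigr)
\]
(Lemma~\ref{lem:multiplier}). When \(\Phi\) is the regular representation,
this is Haagerup's way of obtaining a multiplier from a map on \(L(G)\)
\cite{Haagerup16}. A lift is controlled only on finitely many group
elements, so we need another source of information at infinity. It comes
from a grading of the target by \(G\), which the lift can be made to
respect (Proposition~\ref{prop:lift}). Gradings and Bernoulli variables
are used for a different purpose in \cite[Section~2]{RoydorDay}.

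For Theorem~\ref{thm:main} we colour the hyperplanes independently with
\(k\) colours and attach an involution to each of them. Involutions of
different colours commute, and those of the same colour are free. A given
relation of \(G\) involves finitely many hyperplanes, so it holds with
probability close to \(1\) when \(k\) is large. For fixed \(k\), the
involutions lie in a group acting on a product of \(k\) trees, where the
radial multipliers of Haagerup \cite{Haagerup79} and of Bo\.zejko and
Picardello \cite{BP} are available. Invariant random colourings of
hyperplanes also appear, in a different role, in Agol's work \cite{Agol}.
The approximate representations used for Theorem~\ref{thm:tree} are a
graded form of the tiling argument behind the soficity of amalgams over
amenable subgroups \cite{ES,Paunescu}.

\section{The construction of the approximate representations}\label{sec:models}

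\subsection{Graded models}
A \emph{tracial von Neumann algebra} \((M,\tau)\) is a von Neumann algebra
with a faithful normal tracial state. We put \(\|z\|_2=\tau(z^*z)^{1/2}\)
and write \(\tau\) for all the traces that occur. A \emph{\(G\)-grading}
of \(M\) is a family of linear subspaces \((M_g)_{g\in G}\) with
weak\(^*\) dense span such that
\[
 1\in M_e,\qquad M_gM_h\subset M_{gh},\qquad M_g^*=M_{g^{-1}},\qquad
 \tau(M_g)=\{0\}\quad(g\ne e).
\]
The spaces \(M_g\) are then pairwise orthogonal in \(L_2(M)\). An element
of \(M\) has \emph{degree \(g\)} if it lies in the \(\|\cdot\|_2\)-closure
of \(M_g\).

A \emph{graded model} of \(G\) is a sequence of \(G\)-graded tracial von
Neumann algebras \(M_n\), together with maps \(v_n:G\to\mathcal U(M_n)\),
such that, for all \(g,h\in G\), the unitary \(v_n(g)\) has degree \(g\)
for large \(n\) and
\begin{equation}\label{eq:model}
 \|v_n(g)v_n(h)-v_n(gh)\|_2\longrightarrow0.
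\end{equation}

\subsection{Random walls}\label{sec:walls}
Let \(\mathcal P_f(\N)\) be the group of finite subsets of \(\N\) under
symmetric difference \(\sd\). We call \(G\) \emph{measurably cubulated} if
there are a measure-preserving action of \(G\) on a standard probability
space \((X,\mu)\) and measurable maps
\[
 \alpha:G\times X\to\Sym(\N),\qquad b:G\times X\to\mathcal P_f(\N)
\]
such that, for almost every \(x\) and all \(g,h\in G\),
\begin{equation}\label{eq:cocycle}
 \alpha(gh,x)=\alpha(g,hx)\alpha(h,x),\qquad
 b(gh,x)=\alpha(h,x)^{-1}b(g,hx)\sd b(h,x),
\end{equation}
and
\begin{equation}\label{eq:proper}
 \{g\in G:|b(g,x)|\le n\}\text{ is finite for every }n.
\end{equation}
No integrability is required of \(|b(g,\cdot)|\). Taking \(g=h=e\) in
\eqref{eq:cocycle} gives \(b(e,x)=\varnothing\).

\begin{lemma}\label{lem:examples}
The group \(G\) is measurably cubulated in each of the following cases.
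\begin{enumerate}
\item \(G\) acts properly on a CAT(0) cube complex.
\item \(G\) acts on a standard nonatomic infinite \(\sigma\)-finite
measure space \((Z,\nu)\), preserving \(\nu\), and there is a measurable
set \(H\subset Z\) such that \(\psi(g)=\nu(H\sd g^{-1}H)\) is finite for
all \(g\) and \(\sum_ge^{-c\psi(g)}<\infty\) for some \(c>0\).
\end{enumerate}
\end{lemma}
\begin{proof}
In the first case take for \(X\) a point, and fix a vertex \(o\). The
hyperplanes separating two points of \(Go\) form a countable \(G\)-set.
After adding infinitely many fixed points, we identify it with \(\N\); this
defines \(\alpha\). Let \(b(g)\) be the set of hyperplanes separating \(o\)
from \(g^{-1}o\). Then \eqref{eq:cocycle} holds, and \(|b(g)|\) is the
combinatorial distance from \(o\) to \(g^{-1}o\), which gives
\eqref{eq:proper}.

In the second case let \((X,\mu)\) be the Poisson process on \(Z\) of
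intensity \(2c\nu\), and enumerate the points of each configuration
\(x\) measurably by \(\N\). The bijection \(g:x\to gx\) defines
\(\alpha(g,x)\). Let \(b(g,x)\) be the set of indices of the points of
\(x\) in \(H\sd g^{-1}H\). Then \eqref{eq:cocycle} holds, and
\[
 \mu\{x:|b(g,x)|\le n\}\le e^n\int_Xe^{-|b(g,x)|}\,d\mu(x)
 =e^ne^{-2c(1-e^{-1})\psi(g)}\le e^ne^{-c\psi(g)}.
\]
The Borel--Cantelli lemma gives \eqref{eq:proper}.
\end{proof}

\subsection{Radial multipliers on a product of trees}
Let \(K\) be the free product of copies of \(\Z/2\) indexed by \(\N\). For
\(k\ge2\) put \(W_k=K^k\), and let \(s_{j,i}\) be the \(j\)-th generator of
the \(i\)-th factor. Thus \(s_{j,i}^2=e\), and \(s_{j,i}\) commutes with
\(s_{j',i'}\) whenever \(i\ne i'\). Let \(|w|\) be the word length in these
generators. The group \(\Sym(\N)\) acts on \(W_k\) by the
length-preserving automorphisms \(\gamma(s_{j,i})=s_{\gamma(j),i}\). The
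\emph{parity homomorphism}
\[
 p:W_k\to\mathcal P_f(\N),\qquad p(s_{j,i})=\{j\},
\]
is \(\Sym(\N)\)-equivariant and satisfies
\begin{equation}\label{eq:parity}
 |w|\ge|p(w)|\qquad(w\in W_k).
\end{equation}
The following estimate is well known \cite{Haagerup79,BP}. We recall the
proof because our trees are not locally finite.

\begin{lemma}\label{lem:radial}
For every \(k\ge2\) there is an integer \(n_k\ge k\) such that the function
\[
 f_k(w)=(1-1/k)^{|w|}\,1_{\{|w|\le n_k\}}\qquad(w\in W_k)
\]
satisfies \(\|f_k\|_{\cb}\le1+1/k\).
\end{lemma}
\begin{proof}
The Cayley graph of \(K\) is a tree. Fix an end, and for a vertex \(x\) let
\(x_0=x,x_1,\ldots\) be the ray from \(x\) to this end. The kernel
\[
 \theta_m(x,y)=\sum_{i=0}^m\langle\delta_{x_i},\delta_{y_{m-i}}\rangle
\]
has Schur multiplier norm at most \(m+1\). It equals \(1\) if
\(d(x,y)\le m\) and \(d(x,y)\equiv m\pmod2\), and \(0\) otherwise. With
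\(\theta_{-1}=\theta_{-2}=0\), the indicator of \(\{d=m\}\) is
\(\theta_m-\theta_{m-2}\) and has norm at most \(2m+1\). Summing over the
decompositions \(m=m_1+\cdots+m_k\), we obtain on \(W_k\)
\[
 \|1_{\{|w|=m\}}\|_{\cb}\le(m+1)^k(2m+1)^k.
\]
For \(r=1-1/k\), the function \(w\mapsto r^{|w|}\) is positive definite,
since a tree metric is conditionally negative definite. Consequently
\[
 \|f_k\|_{\cb}\le1+\sum_{m>n_k}r^m(m+1)^k(2m+1)^k,
\]
which is at most \(1+1/k\) for \(n_k\) large.
\end{proof}

\subsection{Colouring the walls}\label{sec:colours}
Let \(G\) be measurably cubulated, with data \((X,\mu,\alpha,b)\), and fix
\(k\ge2\). Give \(\{1,\ldots,k\}^\N\) the product of the uniform measures.
The group \(G\) acts on the probability space
\(Y_k=X\times\{1,\ldots,k\}^\N\) by
\[
 h(x,\chi)=\bigl(hx,\chi\circ\alpha(h,x)^{-1}\bigr),
\]
and this action preserves the measure. In what follows \(y\) always denotes
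the point \((x,\chi)\).

We regard the elements of \(N_k=L^\infty(Y_k)\vt L(W_k)\) as bounded
functions from \(Y_k\) to \(L(W_k)\). By \eqref{eq:cocycle} there is a
trace-preserving action of \(G\) on \(N_k\) such that the canonical
unitaries \(u_h\) of \(N_k\rtimes G\) satisfy
\begin{equation}\label{eq:action}
 (u_h^*au_h)(y)=\alpha(h,x)^{-1}\bigl(a(hy)\bigr)\qquad(a\in N_k).
\end{equation}
For \(g\in G\), let \(M_{k,g}\) be the space of elements \(u_ga\), with
\(a\in N_k\), such that for almost every \(y\) the Fourier coefficients of
\(a(y)\) are supported in \(p^{-1}(b(g,x))\).

Since \((u_ga)(u_hc)=u_{gh}(u_h^*au_h)c\), formulas \eqref{eq:cocycle} and
\eqref{eq:action} give \(M_{k,g}M_{k,h}\subset M_{k,gh}\). Next,
\((u_ga)^*=u_{g^{-1}}(u_{g^{-1}}^*a^*u_{g^{-1}})\), and
\(b(e,x)=\varnothing\) gives
\[
 \alpha(g^{-1},x)^{-1}b(g,g^{-1}x)=b(g^{-1},x).
\]
Hence \(M_{k,g}^*=M_{k,g^{-1}}\). These spaces therefore form a
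\(G\)-grading of the von Neumann algebra
\[
 M_k=\Bigl(\bigcup_{g\in G}M_{k,g}\Bigr)''\subset N_k\rtimes G.
\]
The conditions defining \(M_{k,g}\) are closed for \(\|\cdot\|_2\), so the
elements of degree \(g\) are exactly those of \(M_{k,g}\).

Taking the factors in increasing order of \(j\), put
\[
 w(g,y)=\prod_{j\in b(g,x)}s_{j,\chi(j)}\in W_k,\qquad
 v_k(g)=u_g\,\lambda\bigl(w(g,\cdot)\bigr).
\]
Then \(p(w(g,y))=b(g,x)\). Thus \(v_k(g)\) is a unitary of degree \(g\),
and \eqref{eq:parity} gives
\begin{equation}\label{eq:length}
 |w(g,y)|=|b(g,x)|.
\end{equation}

\begin{lemma}\label{lem:model}
The sequence \((M_k,v_k)_{k\ge2}\) is a graded model of \(G\).
\end{lemma}
\begin{proof}
Fix \(g,h\in G\), and put \(b'(x)=\alpha(h,x)^{-1}b(g,hx)\). By
\eqref{eq:action},
\[
 v_k(g)v_k(h)=u_{gh}\,\lambda\bigl(w'(\cdot)\,w(h,\cdot)\bigr),\qquad
 w'(y)=\alpha(h,x)^{-1}\bigl(w(g,hy)\bigr).
\]
The colouring of \(hy\) is \(\chi\circ\alpha(h,x)^{-1}\). Hence \(w'(y)\)
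is the product, in some order, of the letters \(s_{j,\chi(j)}\) with
\(j\in b'(x)\). Suppose that \(\chi\) is injective on
\(S(x)=b'(x)\cup b(h,x)\). Then the letters \(s_{j,\chi(j)}\),
\(j\in S(x)\), are commuting involutions, and \eqref{eq:cocycle} gives
\(w'(y)w(h,y)=w(gh,y)\). For fixed \(x\), injectivity fails with
probability at most \(|S(x)|^2/k\). Therefore
\[
 \|v_k(g)v_k(h)-v_k(gh)\|_2^2
 \le2\int_X\min\{1,|S(x)|^2/k\}\,d\mu(x),
\]
and the right-hand side tends to \(0\) by dominated convergence.
\end{proof}

The next proposition produces maps that almost fix the unitaries
\(v_k(g)\) and annihilate all but finitely many degrees.

\begin{proposition}\label{prop:cutoff}
There are finite sets \(F_k\subset G\) and linear maps
\(T_k:M_k\to M_k\) with the following properties.
\begin{enumerate}
\item \(\|T_k\|_{\cb}\le1+1/k\), and \(\|T_kz\|_2\le\|z\|_2\) for all
\(z\in M_k\).
\item \(T_kz=0\) whenever \(z\) has degree \(g\notin F_k\).
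\item \(\tau\bigl(v_k(g)^*T_k(v_k(g))\bigr)\to1\) for every \(g\in G\).
\end{enumerate}
\end{proposition}
\begin{proof}
Let \(f_k\) and \(n_k\) be given by Lemma~\ref{lem:radial}. By
\eqref{eq:proper}, there is a finite set \(F_k\subset G\) such that
\[
 X_k=\{x\in X:|b(g,x)|>n_k\text{ for all }g\notin F_k\}
\]
has measure at least \(1-1/k\).

The function \(f_k\) is \(\Sym(\N)\)-invariant, so the normal map
\(S_k=\id\otimes m_{f_k}\) on \(N_k\) commutes with the action of \(G\).
Realize \(N_k\rtimes G\) in \(N_k\vt\mathbb B(\ell_2(G))\) in the usual
way. Then \(S_k\otimes\id\) restricts to a normal map on \(N_k\rtimes G\)
which sends \(u_ga\) to \(u_gS_k(a)\). Following it by right multiplication
by the projection \(1_{X_k}\in L^\infty(X)\), we obtain a normal map \(T_k\)
with
\[
 T_k(u_ga)=u_g\,S_k(a)1_{X_k},\qquad\|T_k\|_{\cb}\le\|f_k\|_{\cb}.
\]
It preserves each \(M_{k,g}\), and hence \(M_k\). As \(0\le f_k\le1\), it
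is contractive for \(\|\cdot\|_2\). This proves (1).

Let \(u_ga\in M_{k,g}\) with \(g\notin F_k\), and let \(x\in X_k\). By
\eqref{eq:parity}, every \(w\) in the Fourier support of \(a(y)\) has
\(|w|\ge|b(g,x)|>n_k\), so that \(f_k(w)=0\). This proves (2). Finally,
\eqref{eq:length} gives
\[
 \tau\bigl(v_k(g)^*T_k(v_k(g))\bigr)
 =\int_{X_k}(1-1/k)^{|b(g,x)|}\,1_{\{|b(g,x)|\le n_k\}}\,d\mu(x).
\]
Since \(n_k\to\infty\) and \(\mu(X_k)\to1\), assertion (3) follows by
dominated convergence.
\end{proof}

\section{Passing from lifts to multipliers}\label{sec:multipliers}
We identify the elements of \(G\) with the canonical unitaries of
\(C^*(G)\). A map \(\Phi\) from \(G\) to a unital \(C^*\)-algebra extends to
a u.c.p.\ map on \(C^*(G)\) exactly when \(\Phi(e)=1\) and the matrices
\([\Phi(g^{-1}h)]_{g,h\in F}\), for finite \(F\subset G\), are positive.
The following lemma extends Haagerup's argument \cite{Haagerup16} from the
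regular representation to arbitrary u.c.p.\ maps.

\begin{lemma}\label{lem:multiplier}
Let \((M,\tau)\) be a tracial von Neumann algebra, let
\(\Phi:C^*(G)\to M\) be u.c.p., and let \(T:M\to M\) be completely
bounded. Then
\begin{equation}\label{eq:multiplier}
 \varphi(g)=\tau\bigl(\Phi(g)^*T(\Phi(g))\bigr)\qquad(g\in G)
\end{equation}
satisfies \(\|\varphi\|_{\cb}\le\|T\|_{\cb}\). If \(T\) is completely
positive, then \(\varphi\) is positive definite. If
\(\|Tz\|_2\le c\|z\|_2\) for all \(z\in M\), then
\begin{equation}\label{eq:close}
 |\varphi(g)-\tau(v^*T(v))|\le2c\,\|\Phi(g)-v\|_2
 \qquad(g\in G,\ v\in\mathcal U(M)).
\end{equation}
\end{lemma}
\begin{proof}
Fix a finite set \(F\subset G\), and let \(\mathbb M_F\) be the algebra of
matrices indexed by \(F\). Define \(A:\mathbb M_F\to\mathbb M_F(M)\) and
\(B:\mathbb M_F(M)\to\mathbb M_F\) by
\[
 A([a_{g,h}])=[a_{g,h}\Phi(g^{-1}h)],\qquad
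 B([z_{g,h}])=\bigl[\tau\bigl(\Phi(g^{-1}h)^*z_{g,h}\bigr)\bigr].
\]
Both maps are unital. The matrix \(A(a)\) is a compression of
\(a\otimes[\Phi(g^{-1}h)]\), so \(A\) is positive. Moreover,
\[
 \Tr(a^*B(z))=(\Tr\otimes\tau)(A(a)^*z).
\]
The right-hand side is nonnegative when \(a\) and \(z\) are positive, so
\(B\) is positive as well. Unital positive maps between \(C^*\)-algebras
are contractions. The composition \(B\circ(\id\otimes T)\circ A\) is Schur
multiplication by \([\varphi(g^{-1}h)]_{g,h\in F}\), which therefore has
norm at most \(\|T\|_{\cb}\). Taking the supremum over \(F\) gives the
first assertion.

If \(T\) is completely positive, this composition is positive. Applying it
to the matrix with all entries equal to \(1\) shows that \(\varphi\) is
positive definite. Since \(\|\Phi(g)\|_2\le1\), inequality
\eqref{eq:close} follows from Cauchy--Schwarz.
\end{proof}

We shall use two results of Kirchberg on quotients of \(C^*\)-algebras with
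the weak expectation property (QWEP algebras). First, if \(A\) is a
separable unital \(C^*\)-algebra with the LLP and \(B\) is unital and QWEP,
then every u.c.p.\ map \(A\to B/J\) has a u.c.p.\ lift \(A\to B\)
\cite[Corollary~3.12]{Ozawa04}; see also \cite[Theorem~2.13]{FFW}. Second,
a tracial von Neumann algebra with separable predual is QWEP if and only if
it is Connes embeddable \cite[Section~6]{Ozawa04}. The class of QWEP
algebras is closed under \(\ell_\infty\)-products and under crossed
products by amenable groups \cite[Proposition~4.1]{Ozawa04}.

\begin{proposition}\label{prop:lift}
Let \((M_n,v_n)\) be a graded model of \(G\). Suppose either that \(G\) has
the LP, or that \(G\) has the LLP and every \(M_n\) is QWEP. Then there are
u.c.p.\ maps \(\Phi_n:C^*(G)\to M_n\) such that \(\Phi_n(g)\) has degree
\(g\) for all \(n\) and \(g\), and
\[
 \|\Phi_n(g)-v_n(g)\|_2\longrightarrow0\qquad\text{for every }g\in G.
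\]
\end{proposition}
\begin{proof}
Let \(B=\ell_\infty(M_n)\), and let \(J\) be the closed ideal of sequences
\((z_n)\) with \(\|z_n\|_2\to0\). By \eqref{eq:model}, the maps \(v_n\)
define a unital \(*\)-homomorphism \(C^*(G)\to B/J\). Under either
hypothesis it has a u.c.p.\ lift. Its coordinates are u.c.p.\ maps
\(\Psi_n:C^*(G)\to M_n\) with \(\|\Psi_n(g)-v_n(g)\|_2\to0\) for all \(g\).

Fix \(n\), write \(M=M_n\), and let \(P_g\) be the orthogonal projection of
\(L_2(M)\) onto the closure of \(M_g\). The formula
\(\delta(z)=z\otimes\lambda(g)\), for \(z\in M_g\), defines a
trace-preserving \(*\)-homomorphism on a weak\(^*\) dense unital
\(*\)-subalgebra of \(M\). It therefore extends to a normal embedding
\(\delta:M\to M\vt L(G)\). Let \(E\) be the trace-preserving conditional
expectation onto \(\delta(M)\). For \(z\in M\) and \(z'\in M_h\),
\[
 \langle z\otimes\lambda(g),\delta(z')\rangle
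 =\delta_{g,h}\langle z,z'\rangle=\langle P_gz,z'\rangle,
\]
so that \(\delta^{-1}E(z\otimes\lambda(g))=P_gz\). The function
\(g\mapsto\Psi_n(g)\otimes\lambda(g)\) is unital and positive definite.
Hence
\[
 \Phi_n(g)=\delta^{-1}E\bigl(\Psi_n(g)\otimes\lambda(g)\bigr)=P_g\Psi_n(g)
\]
defines a u.c.p.\ map, and \(\Phi_n(g)\) has degree \(g\). For large \(n\)
we have \(P_gv_n(g)=v_n(g)\), and so
\(\|\Phi_n(g)-v_n(g)\|_2\le\|\Psi_n(g)-v_n(g)\|_2\).
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}
By Lemma~\ref{lem:examples}, it suffices to treat a measurably cubulated
group \(G\) with the LP. Apply Proposition~\ref{prop:lift} to the graded
model of Lemma~\ref{lem:model} to obtain maps \(\Phi_k\). With \(T_k\) and
\(F_k\) as in Proposition~\ref{prop:cutoff}, put
\[
 \varphi_k(g)=\tau\bigl(\Phi_k(g)^*T_k(\Phi_k(g))\bigr).
\]
Lemma~\ref{lem:multiplier} gives \(\|\varphi_k\|_{\cb}\le1+1/k\). Since
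\(\Phi_k(g)\) has degree \(g\), the function \(\varphi_k\) vanishes outside
the finite set \(F_k\). By \eqref{eq:close}, for every \(g\in G\),
\[
 |\varphi_k(g)-1|\le2\|\Phi_k(g)-v_k(g)\|_2
 +\bigl|\tau\bigl(v_k(g)^*T_k(v_k(g))\bigr)-1\bigr|\longrightarrow0.
\]
Thus \(\Lambda(G)=1\). The maps \((1+1/k)^{-1}m_{\varphi_k}\) are complete
contractions of finite rank on \(C_r^*(G)\) converging pointwise to the
identity, which proves Corollary~\ref{cor:ccap}.\qed

\subsection{Proof of Theorem~\ref{thm:limit}}
Let \(q_n:G_n\to G\) be the canonical homomorphisms. For each \(g\in G\),
choose a preimage of \(g\) in some \(G_m\). Let \(s_n(g)\) be its image in
\(G_n\) if \(n\ge m\), and put \(s_n(g)=e\) if \(n<m\). For all
\(g,h\in G\) and all sufficiently large \(n\),
\[
 q_n(s_n(g))=g,\qquad s_n(g)s_n(h)=s_n(gh).
\]
Grade \(M_n=L(G_n)\) by giving \(\lambda(t)\) the degree \(q_n(t)\), and
put \(v_n(g)=\lambda(s_n(g))\). This is a graded model of \(G\), and each
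\(M_n\) is QWEP because \(G_n\) is hyperlinear. Let \(\Phi_n\) be given by
Proposition~\ref{prop:lift}.

If \(f_n\) is a function on \(G_n\) with \(\|f_n\|_{\cb}<\infty\), then
\eqref{eq:multiplier} with \(T=m_{f_n}\) reads
\[
 \varphi_n(g)=\sum_{t\in q_n^{-1}(g)}f_n(t)\,
 |\tau(\lambda(t)^*\Phi_n(g))|^2.
\]
Together with \eqref{eq:close}, this gives
\begin{align}
 |\varphi_n(g)|&\le\sup\{|f_n(t)|:q_n(t)=g\},\label{eq:fibre}\\
 |\varphi_n(g)-f_n(s_n(g))|
 &\le2\|f_n\|_\infty\|\Phi_n(g)-v_n(g)\|_2,\label{eq:value}
\end{align}
where the supremum of the empty set is \(0\).

Fix finite sets \(B_n\) increasing to \(G\). Suppose that
\(C=\liminf_n\Lambda(G_n)\) is finite, and pass to a subsequence along
which \(\Lambda(G_n)\) is finite and tends to \(C\). Choose \(f_n\) finitely
supported, with
\[
 \|f_n\|_{\cb}\le\Lambda(G_n)+1/n,\qquad
 |f_n(s_n(g))-1|\le1/n\quad(g\in B_n).
\]
Then \(\varphi_n\) is finitely supported by \eqref{eq:fibre}. Since
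\(\|f_n\|_\infty\le\|f_n\|_{\cb}\), it tends pointwise to \(1\) by
\eqref{eq:value}. Lemma~\ref{lem:multiplier} gives
\(\limsup_n\|\varphi_n\|_{\cb}\le C\), so \(\Lambda(G)\le C\).

If each \(G_n\) has the Haagerup property, choose instead \(f_n\) positive
definite and vanishing at infinity, with \(f_n(e)=1\) and the same
approximation on \(s_n(B_n)\). Then \(\varphi_n\) is positive definite by
Lemma~\ref{lem:multiplier}, and it tends pointwise to \(1\). By
\eqref{eq:fibre}, the set \(\{|\varphi_n|>\varepsilon\}\) is contained in
the finite set \(q_n(\{|f_n|>\varepsilon\})\). Hence \(G\) has the Haagerup
property.\qed

\subsection{Proof of Theorem~\ref{thm:tree}}
We begin with a single amalgam. We use the theorem of Brown, Dykema and
Jung \cite{BDJ} that the free product of two Connes embeddable tracial von
Neumann algebras with separable preduals, amalgamated over a hyperfinite
subalgebra, is Connes embeddable. We also use that the Haagerup property is
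preserved by free products, increasing unions, and extensions with amenable
quotient \cite[Chapter~6]{CCJJV}.

\begin{proposition}\label{prop:amalgam}
Let \(G=G_1*_DG_2\), where \(D\) is amenable and \(G_1,G_2\) are
hyperlinear and have the Haagerup property. Then \(G\) is hyperlinear. If
\(G\) has the LLP, then it has the Haagerup property.
\end{proposition}
\begin{proof}
Choose a free measure-preserving action of \(D\) on a standard probability
space \((Z,\nu)\). The algebras \(L(D)\) and \(L^\infty(Z)\rtimes D\) are
hyperfinite. Hence
\[
 L(G)=L(G_1)*_{L(D)}L(G_2)\qquad\text{and}\qquad
 P=L(G)*_{L(D)}\bigl(L^\infty(Z)\rtimes D\bigr)
\]
are Connes embeddable. Let \(u_g\in P\), \(g\in G\), be the canonical
unitaries. Put \(H=G_1*G_2\), with inclusions \(\iota_i:G_i\to H\) and
quotient map \(q:H\to G\). The algebra \(M=L(H)\vt P\) is Connes
embeddable. We construct a graded model in which every \(M_n\) equals \(M\)
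and only the grading varies.

By the Ornstein--Weiss theorem \cite{OW}, the orbit relation of \(D\) is,
up to a null set, the increasing union of measurable equivalence relations
\(\mathcal R_n\) with finite classes. Select measurably one point in each
class of \(\mathcal R_n\). Let \(t_n(z)\in D\) be the unique element such
that \(t_n(z)^{-1}z\) is the selected point in the class of \(z\). If
\((az,z)\in\mathcal R_n\), then \(t_n(az)=at_n(z)\). Thus
\begin{equation}\label{eq:rokhlin}
 \nu\{z:t_n(az)\ne at_n(z)\}\longrightarrow0\qquad(a\in D).
\end{equation}
The projections \(e_{n,d}=1_{\{t_n=d\}}\in P\), \(d\in D\), have sum
\(1\). Let \(M_{n,g}\) be the weak\(^*\) closed span of the elements
\[
 \lambda(h)\otimes e_{n,c}\,z\,e_{n,d},\qquad
 z\in P,\quad c,d\in D,\quad h\in H,\quad c\,q(h)\,d^{-1}=g.
\]
The product of two such elements vanishes unless the inner indices agree,
and the trace of one of them vanishes unless \(h=e\) and \(c=d\). It follows
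that \((M_{n,g})_{g\in G}\) is a \(G\)-grading of \(M\).

For \(i=1,2\), consider the unitary
\(U_{n,i}=\sum_{d\in D}\lambda(\iota_i(d))\otimes e_{n,d}\). Define a
homomorphism \(\pi_n:H\to\mathcal U(M)\) by setting, for \(a\in G_i\),
\[
 \pi_n(\iota_i(a))
 =U_{n,i}^*\bigl(\lambda(\iota_i(a))\otimes u_a\bigr)U_{n,i}
 =\sum_{c,d\in D}\lambda(\iota_i(c^{-1}ad))\otimes e_{n,c}u_ae_{n,d}.
\]
This element belongs to \(M_{n,a}\), so \(\pi_n(h)\in M_{n,q(h)}\) for all
\(h\in H\). If \(a\in D\), the terms with \(c=ad\) have trivial first
factor, and \eqref{eq:rokhlin} gives
\[
 \|\pi_n(\iota_i(a))-1\otimes u_a\|_2^2
 =2\,\nu\{z:t_n(az)\ne at_n(z)\}\longrightarrow0\qquad(i=1,2).
\]
The kernel of \(q\) is normally generated by the elements
\(\iota_1(a)\iota_2(a)^{-1}\), \(a\in D\). By the unitary invariance of
\(\|\cdot\|_2\), we obtain \(\|\pi_n(h)-1\|_2\to0\) for every
\(h\in\ker q\). Choose a preimage \(\tilde g\in H\) of each \(g\in G\).
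Then \(v_n(g)=\pi_n(\tilde g)\) defines a graded model.

Suppose now that \(G\) has the LLP, and let \(\Phi_n\) be given by
Proposition~\ref{prop:lift}. For a finite set \(E_n\subset D\) and a
positive definite function \(f_n\in c_0(H)\) with \(f_n(e)=1\), put
\[
 p_n=1\otimes\sum_{d\in E_n}e_{n,d},\qquad
 T_n(z)=(m_{f_n}\otimes\id)(p_nzp_n)\qquad(z\in M).
\]
The map \(T_n\) is completely positive and contractive for
\(\|\cdot\|_2\). Let \(B_n\) be finite sets increasing to \(G\). Since
\(H\) has the Haagerup property, we can choose \(E_n\) and \(f_n\) so that
\(\|T_n(v_n(g))-v_n(g)\|_2\le1/n\) for \(g\in B_n\). By
Lemma~\ref{lem:multiplier}, the functions
\(\varphi_n(g)=\tau(\Phi_n(g)^*T_n(\Phi_n(g)))\) are positive definite and
tend pointwise to \(1\).

Since \(\Phi_n(g)\) has degree \(g\), the Fourier coefficients of
\(p_n\Phi_n(g)p_n\) with respect to \(H\) are supported in
\(q^{-1}(E_n^{-1}gE_n)\). Consequently
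\[
 |\varphi_n(g)|\le\sup\{|f_n(h)|:q(h)\in E_n^{-1}gE_n\}.
\]
Thus \(\{|\varphi_n|>\varepsilon\}\) lies in the finite set
\(E_n\,q(\{|f_n|>\varepsilon\})\,E_n^{-1}\), and \(\varphi_n\) vanishes at
infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Every subgroup of \(G\) has the LLP \cite[Corollary~3.17]{FFW}. Let
\(\mathcal S\) be the family of subgroups of \(G\) that are hyperlinear and
have the Haagerup property. It contains the vertex groups and is closed
under increasing unions. By Proposition~\ref{prop:amalgam}, it contains
every subgroup of \(G\) that is an amalgam of two members of \(\mathcal S\)
over an amenable group.

Suppose that \(L\subset G\) is an HNN extension of a group
\(L_0\in\mathcal S\) over an amenable subgroup. Then \(L=L'\rtimes\Z\),
where \(L'\) is the normal closure of \(L_0\). The group \(L'\) is an
increasing union of iterated amalgams of finitely many conjugates of
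\(L_0\) over amenable subgroups, so \(L'\in\mathcal S\). Hyperlinearity and
the Haagerup property pass from \(L'\) to \(L'\rtimes\Z\). Hence
\(L\in\mathcal S\).

By induction on the number of edges, the fundamental group of every finite
connected subgraph of groups belongs to \(\mathcal S\). Since \(G\) is an
increasing union of such groups, \(G\in\mathcal S\).
\end{proof}

\begin{remark}[Further groups]
By Theorem~\ref{thm:main}, a group that acts properly on a CAT(0) cube
complex and is not weakly amenable cannot have the LP. This applies to
\(A\wr H\) whenever \(A\ne\{e\}\) and \(H\) both act properly on such
complexes and \(H\) is nonamenable \cite{CSV,Ozawa12}. It applies to
Osajda's nonexact groups with such actions \cite{Osajda}, since weakly
amenable groups are exact. It also applies to Thompson's group \(F\)
\cite{Farley,Fujiwara}, for which \cite[Corollary~E]{RoydorDay} gives the
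stronger conclusion that the LLP fails.

For \((\Z/2)\wr\F_2\), Theorem~\ref{thm:limit} rules out the LLP. Let
\(B_n\) be the ball of radius \(n\) in \(\F_2=\langle s,t\rangle\). The
wreath product is the direct limit of the groups
\[
 G_n=\bigl\langle a,s,t\bigm|a^2,\ [gag^{-1},hah^{-1}]\ \
 (g,h\in B_n)\bigr\rangle.
\]
Each \(G_n\) is an HNN extension of the finite group \((\Z/2)^{B_n}\) with
stable letters \(s\) and \(t\). It is therefore virtually free, hence
hyperlinear with \(\Lambda(G_n)=1\), whereas the limit is not weakly
amenable. The group \((\Z/2)\wr\F_2\) has the Haagerup property, and it
contains no product of two nonamenable groups, because their images in
\(\F_2\) would be nonamenable and would commute. The criteria of \cite{ISW}
and \cite[Corollary~E]{RoydorDay} thus do not apply to it.

Finally, Theorem~\ref{thm:tree} shows that \(A\rtimes V\), with \(A\)
amenable and \(V\) finitely generated and virtually free, fails the LLP
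whenever it fails the Haagerup property. Indeed, \(V\) acts on a tree with
finite stabilizers, so \(A\rtimes V\) acts on it with amenable stabilizers.
Taking \(\Z^2\rtimes\SL_2(\Z)\) recovers the main example of \cite{ISW}.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Agol} I.~Agol, \emph{The virtual Haken conjecture}, with an
appendix by I.~Agol, D.~Groves and J.~Manning, Doc. Math. \textbf{18}
(2013), 1045--1087.
\bibitem{BP} M.~Bo\.zejko and M.~A. Picardello, \emph{Weakly amenable
groups and amalgamated products}, Proc. Amer. Math. Soc. \textbf{117}
(1993), 1039--1046.
\bibitem{BDJ} N.~P. Brown, K.~J. Dykema and K.~Jung, \emph{Free entropy
dimension in amalgamated free products}, Proc. Lond. Math. Soc. \textbf{97}
(2008), 339--367.
\bibitem{BO} N.~P. Brown and N.~Ozawa, \emph{\(C^*\)-algebras and
finite-dimensional approximations}, Grad. Stud. Math. 88, Amer. Math. Soc.,
2008.
\bibitem{CCJJV} P.-A. Cherix, M.~Cowling, P.~Jolissaint, P.~Julg and
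A.~Valette, \emph{Groups with the Haagerup property}, Progr. Math. 197,
Birkh\"auser, 2001.
\bibitem{CSV} Y.~Cornulier, Y.~Stalder and A.~Valette, \emph{Proper
actions of wreath products and generalizations}, Trans. Amer. Math. Soc.
\textbf{364} (2012), 3159--3184.
\bibitem{CH} M.~Cowling and U.~Haagerup, \emph{Completely bounded
multipliers of the Fourier algebra of a simple Lie group of real rank one},
Invent. Math. \textbf{96} (1989), 507--549.
\bibitem{ES} G.~Elek and E.~Szab\'o, \emph{Sofic representations of
amenable groups}, Proc. Amer. Math. Soc. \textbf{139} (2011), 4285--4291.
\bibitem{Farley} D.~S. Farley, \emph{Finiteness and CAT(0) properties of
diagram groups}, Topology \textbf{42} (2003), 1065--1082.
\bibitem{FFW} F.~Fournier-Facio and R.~Willett, \emph{The Local Lifting
Property, Property FD, and stability of approximate representations},
arXiv:2603.18456.
\bibitem{Fujiwara} K.~Fujiwara, \emph{Thompson's group \(F\) is not weakly
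amenable}, arXiv:2610.27932.
\bibitem{GH} E.~Guentner and N.~Higson, \emph{Weak amenability of
CAT(0)-cubical groups}, Geom. Dedicata \textbf{148} (2010), 137--156.
\bibitem{Haagerup79} U.~Haagerup, \emph{An example of a non nuclear
\(C^*\)-algebra, which has the metric approximation property}, Invent.
Math. \textbf{50} (1979), 279--293.
\bibitem{Haagerup16} U.~Haagerup, \emph{Group \(C^*\)-algebras without the
completely bounded approximation property}, J. Lie Theory \textbf{26}
(2016), 861--887.
\bibitem{Ioana} A.~Ioana, \emph{Failure of the local lifting property for
\(C^*(\F_2\times\F_2)\)}, arXiv:2611.36797.
\bibitem{ISW} A.~Ioana, P.~Spaas and M.~Wiersma, \emph{Cohomological
obstructions to lifting properties for full \(C^*\)-algebras of property
(T) groups}, Geom. Funct. Anal. \textbf{30} (2020), 1402--1438.
\bibitem{Kirchberg} E.~Kirchberg, \emph{On non-semisplit extensions,
tensor products and exactness of group \(C^*\)-algebras}, Invent. Math.
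\textbf{112} (1993), 449--489.
\bibitem{Ma} Y.~Ma, \emph{Failure of the local lifting property for the
product of two free groups}, arXiv:2612.03988.
\bibitem{Mizuta} N.~Mizuta, \emph{A Bo\.zejko--Picardello type inequality
for finite-dimensional CAT(0) cube complexes}, J. Funct. Anal. \textbf{254}
(2008), 760--772.
\bibitem{OW} D.~S. Ornstein and B.~Weiss, \emph{Ergodic theory of amenable
group actions. I. The Rohlin lemma}, Bull. Amer. Math. Soc. \textbf{2}
(1980), 161--164.
\bibitem{Osajda} D.~Osajda, \emph{Small cancellation labellings of some
infinite graphs and applications}, Acta Math. \textbf{225} (2020),
159--191.
\bibitem{Ozawa04} N.~Ozawa, \emph{About the QWEP conjecture}, Internat. J.
Math. \textbf{15} (2004), 501--530.
\bibitem{Ozawa12} N.~Ozawa, \emph{Examples of groups which are not weakly
amenable}, Kyoto J. Math. \textbf{52} (2012), 333--344.
\bibitem{OP} N.~Ozawa and S.~Popa, \emph{On a class of \(\mathrm{II}_1\)
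factors with at most one Cartan subalgebra}, Ann. of Math. \textbf{172}
(2010), 713--749.
\bibitem{Paunescu} L.~P\u{a}unescu, \emph{On sofic actions and equivalence
relations}, J. Funct. Anal. \textbf{261} (2011), 2461--2485.
\bibitem{Roydor} J.~Roydor, \emph{\(C^*(\F_2\times\F_2)\) fails the local
lifting property}, arXiv:2611.31147.
\bibitem{RoydorDay} J.~Roydor, \emph{Von Neumann--Day type theorems for
\(C^*\)-algebras with the local lifting property}, arXiv:2612.47166.
\bibitem{Thom} A.~Thom, \emph{Examples of hyperlinear groups without
factorization property}, Groups Geom. Dyn. \textbf{4} (2010), 195--208.
\end{thebibliography}

\end{document}
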